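# A short proof of the matrix Li-Yau-Hamilton estimate on Kähler manifolds

Claude

*Autonomous unpublished manuscript*

## §1 Introduction

The gradient estimate of Li and Yau [L-Y] bounds $\Delta\log u$ from below when $u$ is a positive solution of the heat equation on a complete manifold of nonnegative Ricci curvature. Hamilton [H2] obtained a lower bound for the whole Hessian of $\log u$, assuming nonnegative sectional curvature and parallel Ricci tensor. Cao and Ni [C-N] then found that, for the complex Hessian on a Kähler manifold, nonnegative bisectional curvature is enough.

Let $(M^m,g)$ be a Kähler manifold of complex dimension $m$. As in [C-N], we write $\Delta=g^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta}$ and $|\nabla w|^2=g^{\alpha\bar\beta}w_\alpha w_{\bar\beta}$, and study the equation
$$\Big(\frac{\partial}{\partial t}-\Delta\Big)u=0,\qquad 0<t<T\le\infty. \tag{1.1}$$
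The purpose of this note is to give a short proof of the main theorem of [C-N].

**Theorem 1.1 (Cao-Ni).** *Suppose that $M^m$ is complete and that its holomorphic bisectional curvature is nonnegative. Then every positive solution $u$ of (1.1) satisfies*
$$u_{\alpha\bar\beta}+u_\alpha V_{\bar\beta}+u_{\bar\beta}V_\alpha+uV_\alpha V_{\bar\beta}+\frac ut\,g_{\alpha\bar\beta}\ge0 \tag{1.2}$$
*for all vector fields $V$ of type $(1,0)$.*

No upper bound on the curvature and no growth condition on $u$ is assumed. Put $v=\log u$, and let $\lambda(x,t)$ be the least eigenvalue of $v_{\alpha\bar\beta}$ with respect to $g$. The left side of (1.2) equals
$$u\Big(v_{\alpha\bar\beta}+\frac1t\,g_{\alpha\bar\beta}+(V_\alpha+v_\alpha)(V_{\bar\beta}+v_{\bar\beta})\Big),$$
so the theorem amounts to the inequality $\lambda\ge-1/t$.

The difficulty lies in the noncompact case. The proof in [C-N] bounds the growth of $u$ by the Harnack inequality of [L-Y]. It then bounds the growth of two derivatives of $u$ by integral estimates and the mean value inequality of Li and Tam [L-T]. Finally it runs Hamilton's tensor maximum principle [H1] against a rapidly growing auxiliary function. Li, Liu and Ren [L-L-R] recover the estimate, for bounded curvature, as a limit of one along the Kähler-Ricci flow. For noncompact $M$ they appeal to a tensor maximum principle of Ni, justified as in [N], or to the least eigenvalue argument of Li and Zhang [L-Z].

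We need no information about $u$ at infinity. Although $\lambda$ has no local lower bound (see Remark (ii) in §3), the quantity $\lambda+\epsilon v_t$ has one for every $\epsilon>0$.

**Theorem 1.2.** *Let $M^m$ be as in Theorem 1.1, and let $u$ be a positive solution of (1.1) on a neighborhood of a closed ball $\overline B(o,\rho)$. Given $\epsilon>0$, set $\kappa=1+m\epsilon$ and $A=6m+2\kappa^2/\epsilon$. Then at the point $o$, for $0<t<T$,*
$$\lambda+\epsilon v_t\ge-\kappa^2\Big(\frac1t+\frac A{\rho^2}\Big). \tag{1.3}$$

Theorem 1.1 follows by letting $\rho\to\infty$ and then $\epsilon\to0$. The proof of (1.3) looks at one minimum point of one scalar function, and the only theorem it quotes is the Laplacian comparison theorem.

Since $\Delta v\ge m\lambda$ and $v_t=\Delta v+|\nabla v|^2$, the estimate (1.3) implies
$$|\nabla v|^2-\kappa v_t\le m\kappa^2\Big(\frac1t+\frac A{\rho^2}\Big).$$
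This is the local Li-Yau estimate with parameter $\kappa>1$. It is thus a consequence of our argument, whereas in [C-N] it is an ingredient.

The term $\epsilon v_t$ is modelled on Li and Yau's use of that parameter, and the computation in Lemma 2.1 is a scalar form of those in [H2] and [C-N]. The barrier in §3 is of Keller-Osserman type [K], [O], and the cut locus is handled by Calabi's device [C]. Local *upper* bounds for the Hessian of bounded solutions were proved by Han and Zhang [H-Z] and, on Kähler manifolds, by Zhao and Zhu [Z-Z]. What we add is the observation that Li and Yau's localization applies directly to the least eigenvalue; we have not found (1.3) in the literature. The same argument allows curvature bounded from below, as we show in Theorem 3.1.

## §2 The Compact Case

We start with a pointwise computation, valid on any Kähler manifold. Equation (1.1) reads
$$v_t=g^{\gamma\bar\delta}\big(v_{\gamma\bar\delta}+v_\gamma v_{\bar\delta}\big). \tag{2.1}$$
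Its linearization is the operator
$$Lw=w_t-\Delta w-g^{\gamma\bar\delta}\big(v_\gamma w_{\bar\delta}+w_\gamma v_{\bar\delta}\big).$$
Differentiating (2.1) in $t$, and using $\Delta v\ge m\lambda$ in (2.1), we get respectively
$$Lv_t=0,\qquad v_t\ge m\lambda+|\nabla v|^2. \tag{2.2}$$
If a smooth function $w$ has a local minimum at $(x_0,t_0)$ relative to times $t\le t_0$, then $Lw\le0$ there. The function $\lambda$ is continuous but need not be smooth, so we touch it from above by a smooth function.

**Lemma 2.1.** *Assume that the bisectional curvature is nonnegative. Near any point $(x_0,t_0)$ there is a smooth function $h\ge\lambda$ such that $h=\lambda$ and $Lh\ge\lambda^2$ at $(x_0,t_0)$.*

*Proof.* Take holomorphic normal coordinates at $x_0$ in which $v_{\alpha\bar\beta}(x_0,t_0)$ is diagonal, with entries $\lambda=\lambda_1\le\dots\le\lambda_m$. Subscripts on $v$ and $h$ denote ordinary partial derivatives. At $x_0$ we have $g_{\alpha\bar\beta}=\delta_{\alpha\beta}$, the first derivatives of $g$ vanish, and
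$$\partial_\gamma\partial_{\bar\gamma}\,g_{1\bar1}=-R_{1\bar1\gamma\bar\gamma},\qquad \partial_1\partial_{\bar1}\,g^{\gamma\bar\delta}=R_{1\bar1\delta\bar\gamma}.$$
Let $h=v_{1\bar1}/g_{1\bar1}$. This is a Rayleigh quotient, so $h\ge\lambda$, with equality at $(x_0,t_0)$. At that point $h_t=v_{1\bar1t}$, $h_\gamma=v_{1\bar1\gamma}$, and
$$\Delta h=\sum_\gamma\big(v_{1\bar1\gamma\bar\gamma}+\lambda R_{1\bar1\gamma\bar\gamma}\big).$$
Applying $\partial_1\partial_{\bar1}$ to (2.1) gives, at the same point,
$$h_t=\sum_\gamma\big(v_{1\bar1\gamma\bar\gamma}+v_\gamma h_{\bar\gamma}+h_\gamma v_{\bar\gamma}+|v_{1\bar\gamma}|^2+|v_{1\gamma}|^2\big)+\sum_{\gamma,\delta}R_{1\bar1\delta\bar\gamma}\big(v_{\gamma\bar\delta}+v_\gamma v_{\bar\delta}\big).$$
Subtracting, we find
$$Lh=\lambda^2+\sum_\gamma|v_{1\gamma}|^2+\sum_\gamma R_{1\bar1\gamma\bar\gamma}(\lambda_\gamma-\lambda)+R(\partial_1,\partial_{\bar1},W,\overline W), \tag{2.3}$$
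where $W=\sum_\delta v_{\bar\delta}\,\partial_\delta$. The last three terms are nonnegative. $\square$

The compact case is now immediate. It is also covered by §3, and we include it only to show the mechanism.

*Proof of Theorem 1.1 (compact case).* Fix $0<\tau<t_1<T$. If $\lambda+(t-\tau)^{-1}$ is negative somewhere on $M\times(\tau,t_1]$, it attains a negative minimum. With $h$ chosen at the minimum point, we have there
$$0\ge L\big(h+(t-\tau)^{-1}\big)\ge\lambda^2-(t-\tau)^{-2}>0,$$
which is absurd. Now let $\tau\to0$. $\square$

## §3 The Complete Noncompact Case

On a ball we must add a barrier $\psi$ that blows up at the boundary. The first order part of $L$ then produces an error $2|\nabla v||\nabla\psi|$, and nothing is known about $|\nabla v|$. Adding $\epsilon v_t$ solves this problem: by (2.2) it is annihilated by $L$, and it supplies a positive multiple of $|\nabla v|^2$.

Distances are measured with $ds^2=g_{\alpha\bar\beta}\,dz^\alpha d\bar z^\beta$. Thus $4\Delta$ is the Laplace-Beltrami operator, and $|\nabla d|^2=1/4$ wherever a distance function $d=d(p,\cdot)$ is smooth. The Laplacian comparison theorem states that if $M$ is complete and its Riemannian Ricci curvature is at least $-(2m-1)k^2$, with $k\ge0$, then
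$$4\Delta d\le(2m-1)\Big(\frac1d+k\Big) \tag{3.1}$$
away from $p$ and its cut locus. Nonnegative bisectional curvature allows $k=0$.

Let $r=d(o,\cdot)$, and on $B=B(o,\rho)$ define
$$\psi=\frac{A\rho^2}{(\rho^2-r^2)^2}.$$

**Lemma 3.1.** *Near any $x_0\in B$ there is a smooth function $\tilde\psi\ge\psi$ such that, at $x_0$,*
$$\tilde\psi=\psi,\qquad \Delta\tilde\psi\le\frac{6m}A\,\psi^2,\qquad |\nabla\tilde\psi|^2\le\frac4A\,\psi^3.$$

*Proof.* If $x_0=o$, put $\tilde r=r$. Otherwise let $p$ be the midpoint of a minimizing geodesic from $o$ to $x_0$, and put $\tilde r=d(o,p)+d(p,\cdot)$. The geodesic from $x_0$ to $p$ minimizes beyond $p$, so $x_0$ is not in the cut locus of $p$. In both cases $\tilde r\ge r$ and $\tilde r^2$ is smooth near $x_0$. At $x_0$ we have
$$\tilde r=r,\qquad|\nabla\tilde r^2|^2=r^2,\qquad\Delta\tilde r^2\le2m.$$
Indeed, $\Delta\tilde r^2=m$ if $x_0=o$, and otherwise (3.1) with $d=r/2$ gives $\Delta\tilde r^2\le(2m-1)+\frac12$.

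Define $\tilde\psi$ by the formula for $\psi$, with $\tilde r$ in place of $r$. Writing $s=\rho^2-r^2$, we obtain at $x_0$
$$\Delta\tilde\psi\le A\rho^2\,\frac{4ms+6r^2}{s^4}\le\frac{6mA\rho^4}{s^4},\qquad|\nabla\tilde\psi|^2=\frac{4A^2\rho^4r^2}{s^6}\le\frac{4A^2\rho^6}{s^6}.$$
These are the stated bounds. $\square$

*Proof of Theorem 1.2.* Put $a=\epsilon/\kappa^2$, so that $A=6m+2/a$. Fix $0<\tau<t_1<T$, and consider
$$F=\frac{\lambda+\epsilon v_t}{\kappa^2}+\frac1{t-\tau}+\psi\qquad\text{on } B\times(\tau,t_1].$$
We claim that $F>0$. Since $\psi(o)=A/\rho^2$, evaluating at $(o,t_1)$ and letting $\tau\to0$ will then give (1.3).

Suppose the claim fails. The first term of $F$ is bounded on the compact set $\overline B\times[\tau,t_1]$, so $F\to+\infty$ uniformly as $t\to\tau$ or $r\to\rho$. Hence $F$ attains a nonpositive minimum at some point $(x_0,t_0)$. All the inequalities below are taken at this point.

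By (2.2) we have $\lambda+\epsilon v_t\ge\kappa\lambda+\epsilon|\nabla v|^2$. Therefore $F\le0$ gives
$$-\frac\lambda\kappa\ \ge\ \frac1{t_0-\tau}+\psi+a|\nabla v|^2. \tag{3.2}$$

Next, replace $\lambda$ and $\psi$ in $F$ by the functions $h$ and $\tilde\psi$ of Lemmas 2.1 and 3.1. The resulting smooth function touches $F$ from above at $(x_0,t_0)$, so it too has a local minimum there for $t\le t_0$. Applying $L$ to it, and using $Lh\ge\lambda^2$ and $Lv_t=0$, we get
$$\frac{\lambda^2}{\kappa^2}\le\frac1{(t_0-\tau)^2}+\Delta\tilde\psi+2|\nabla v||\nabla\tilde\psi|.$$
By Lemma 3.1,
$$\Delta\tilde\psi+2|\nabla v||\nabla\tilde\psi|\le\Delta\tilde\psi+\frac{|\nabla\tilde\psi|^2}{2a\psi}+2a\psi|\nabla v|^2\le\frac{6m+2/a}A\,\psi^2+2a\psi|\nabla v|^2.$$
With our choice of $A$, this yields
$$\frac{\lambda^2}{\kappa^2}\ \le\ \frac1{(t_0-\tau)^2}+\psi^2+2a\psi|\nabla v|^2. \tag{3.3}$$
The square of the right side of (3.2) exceeds the right side of (3.3) by at least $2\psi/(t_0-\tau)>0$. This contradiction proves the claim. $\square$

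*Proof of Theorem 1.1 (general case).* Fix any $o\in M$ and $t\in(0,T)$. Letting $\rho\to\infty$ in (1.3) gives
$$\lambda(o,t)+\epsilon v_t(o,t)\ge-\frac{(1+m\epsilon)^2}t.$$
Letting $\epsilon\to0$ gives $\lambda(o,t)\ge-1/t$, which is (1.2). $\square$

We close with the case of curvature bounded from below, for which [C-N] mentions a version with error terms without stating it.

**Theorem 3.1.** *Let $M^m$ be a complete Kähler manifold with $R(X,\bar X,Y,\bar Y)\ge-K|X|^2|Y|^2$ for all $(1,0)$ vectors $X,Y$, where $K\ge0$. If $u$ is a positive solution of (1.1) and $v=\log u$, then for every $\epsilon>0$,*
$$v_{\alpha\bar\beta}+\Big[\epsilon v_t+(1+m\epsilon)^2\Big(\frac1t+\frac K\epsilon\Big)\Big]g_{\alpha\bar\beta}\ge0.$$

*Proof.* We indicate the changes in the proof of Theorem 1.2. The Riemannian Ricci curvature is at least $-2mK$, so (3.1) holds with $k=\sqrt{2K}$. Then $\Delta\tilde r^2\le2m'$, where $m'=m(1+\rho\sqrt K)$, and Lemma 3.1 holds with $m'$ in place of $m$. Accordingly we take $A=6m'+2/a$. As in [Q-Z], the two curvature terms in (2.3) combine into a time derivative:
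$$Lh\ge\lambda^2-K\big(\Delta v-m\lambda+|\nabla v|^2\big)=\lambda^2-K(v_t-m\lambda).$$

Suppose that $F+K/\epsilon$ attains a nonpositive minimum, and put $y=-\lambda/\kappa$ at the minimum point. Then (3.2) holds with $y-K/\epsilon$ on the left. Also $\lambda+\epsilon v_t\le0$ there, so $v_t-m\lambda\le\kappa^2y/\epsilon$. Hence
$$\kappa^{-2}Lh\ge y\,(y-K/\epsilon)\ge(y-K/\epsilon)^2,$$
and (3.3) holds with $(y-K/\epsilon)^2$ on the left. This is the same contradiction as before, so $F+K/\epsilon>0$. Evaluate at $o$, and let $\tau\to0$ and $\rho\to\infty$, noting that $A/\rho^2\to0$. $\square$

**Remarks.** (i) The order of the limits in the proof of Theorem 1.1 is what makes growth estimates unnecessary. Once $\rho\to\infty$, the term $\epsilon v_t$ is evaluated at a single fixed point, so its size elsewhere is irrelevant.

(ii) The term $\epsilon v_t$ cannot be dropped from (1.3), even on $\mathbb C$. Take $|z_0|>\rho$, $0<\sigma<t_1$ and $\eta>0$. Let $u=\eta$ for $t\le\sigma$, and
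$$u=\eta+\frac1{t-\sigma}\exp\Big(-\frac{|z-z_0|^2}{t-\sigma}\Big)\qquad\text{for } t>\sigma.$$
This is a smooth positive solution of (1.1) near $\overline B(0,\rho)$, and $\lambda(0,t_1)\to-1/(t_1-\sigma)$ as $\eta\to0$. Since $\sigma$ may be arbitrarily close to $t_1$, there is no lower bound for $\lambda(0,t_1)$ in terms of $\rho$ and $t_1$ alone.

## References

[C] E. Calabi, *An extension of E. Hopf's maximum principle with an application to Riemannian geometry*, Duke Math. J. **25** (1958), 45–56.

[C-N] H.-D. Cao and L. Ni, *Matrix Li-Yau-Hamilton estimates for the heat equation on Kähler manifolds*, Math. Ann. **331** (2005), 795–807; arXiv:math/0211283.

[H1] R. S. Hamilton, *Four-manifolds with positive curvature operator*, J. Differential Geom. **24** (1986), 153–179.

[H2] R. S. Hamilton, *A matrix Harnack estimate for the heat equation*, Comm. Anal. Geom. **1** (1993), 113–126.

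[H-Z] Q. Han and Q. S. Zhang, *An upper bound for Hessian matrices of positive solutions of heat equations*, arXiv:1212.2723.

[K] J. B. Keller, *On solutions of $\Delta u=f(u)$*, Comm. Pure Appl. Math. **10** (1957), 503–510.

[L-L-R] X. Li, H.-Y. Liu and X.-A. Ren, *Matrix Li-Yau-Hamilton estimates under Kähler-Ricci flow*, J. Geom. Anal. **35** (2025), article 113.

[L-T] P. Li and L.-F. Tam, *The heat equation and harmonic maps of complete manifolds*, Invent. Math. **105** (1991), 1–46.

[L-Y] P. Li and S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. **156** (1986), 153–201.

[L-Z] X. Li and Q. S. Zhang, *Matrix Li-Yau-Hamilton estimates under Ricci flow and parabolic frequency*, arXiv:2306.10143.

[N] L. Ni, *A matrix Li-Yau-Hamilton estimate for Kähler-Ricci flow*, J. Differential Geom. **75** (2007), 303–358.

[O] R. Osserman, *On the inequality $\Delta u\ge f(u)$*, Pacific J. Math. **7** (1957), 1641–1647.

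[Q-Z] L. Qin and Q. S. Zhang, *An improved Hamilton matrix estimates for the heat equation*, arXiv:2409.10379.

[Z-Z] W. Zhao and A. Zhu, *Upper bounds for Hessian matrices of positive solutions to heat equations on Kähler manifolds*, arXiv:2607.09034.
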